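\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\bv}{\operatorname{bv}}

\begin{document}

\title{\bf Holomorphic decomposition on the real hyperboloids\\
of arbitrary dimension and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real hyperboloid $X$ of dimension $d$ with indefinite metric is bordered in
its complexification by two invariant tuboids. We construct a Cauchy-type
kernel, in closed form, for the $\bar\partial$-cohomology of these tuboids, and
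we prove that their Hardy spaces are exactly the discrete and the continuous
parts of $L^2(X)$, in every dimension and signature. The case $d=2$ is the
decomposition theorem of Bros and Moschella.

We then find the precise limits of that theorem. On de Sitter space, the
continuous part is the sum of the Hardy spaces of holomorphic functions in the
forward and backward tuboids if and only if $d$ is even. For odd $d$ this sum is
dense but not closed, and we describe it exactly. The projections of the
decomposition are bounded in $L^p(X)$ if and only if $p=2$, or $d=2$ and
$1<p<\infty$. In the latter case each of the four Cauchy projections has norm
$1/\sin^2(\pi/p)$.
\end{abstract}

\section{Introduction}

The Plancherel formula of a real hyperboloid with indefinite metric contains a
discrete and a continuous series of representations \cite{S,R,Fa}. The program
of Gelfand and Gindikin \cite{GG} asks that each series be characterized by a
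complex-analytic property of the functions which belong to it. For the
one-sheeted hyperboloid in $\R^3$ this was carried out by Bros and Moschella
\cite[Theorem 1 and section 7]{BM} (see also Molchanov \cite{M1}). They wrote
every square-integrable function as a sum of four boundary values of holomorphic
functions, each given by a Cauchy integral. Two of the terms come from
``chiral'' tuboids and carry the discrete series; the other two come from
``Lorentz'' tuboids and carry the continuous series. They also announced
extensions to the Lorentz tuboids of de Sitter space and to the chiral tuboids
of anti-de Sitter space.

The aim of the present article is to find {\sl the full range of validity of
this decomposition with respect to the dimension, the signature and the Lebesgue
exponent.} We consider all the hyperboloids
\[
X=\{(u,v)\in\R^{a+1}\times\R^b:\ v^2-u^2=-1\},\qquad a,b\ge1,\quad d=a+b .
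\]
De Sitter space is the case $b=1$ and anti-de Sitter space the case $a=1$. There
is always a chiral tuboid $\T_\chi$ and a Lorentz tuboid $\T_L$ over $X$. Their
profiles are cones which retract onto $S^{a-1}$ and $S^{b-1}$, so that
holomorphic functions have to be replaced by $\bar\partial$-cohomology classes
of degrees $a-1$ and $b-1$. We obtain the following results.

\vskip 0.2cm
i) For all $a$ and $b$, the Hardy spaces of $\T_\chi$ and $\T_L$ are the
discrete and the continuous parts of $L^2(X)$. Each class is recovered from its
boundary value by an explicit Cauchy-type integral (Theorem \ref{T1}).

ii) On de Sitter space, $\T_L$ has two components $\T^\pm$. The orthogonal
projections $P^\pm$ onto their Hardy spaces satisfy, on the continuous part of
$L^2(X)$,
\[
P^++P^-=1+\frac{\sin(\pi d/2)}{\cosh\pi\nu}\,J ,
\]
where $J$ is the antipodal map and $\nu$ labels the principal series. The
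splitting of \cite{BM} into a forward and a backward term therefore holds in all
even dimensions and {\sl fails in all odd dimensions}. We determine exactly
which functions split (Theorem \ref{T2}).

iii) For $d=2$ the decomposition holds in $L^p(X)$ for all $1<p<\infty$, with
the best constant $1/\sin^2(\pi/p)$. For $d\ge3$ its projections are unbounded
for every $p\neq2$ (Theorem \ref{T3}).

\vskip 0.2cm
The two series on general hyperboloids have been separated explicitly, in
different ways, by Gindikin \cite{G1} and Molchanov \cite{M2}; for these two
papers we rely on the account in \cite{N}. The use of conformal geometry and of
$\bar\partial$-cohomology in non-convex tubes is due to Gindikin, who treated
$SL(2,\R)$, that is $(a,b)=(1,2)$, in \cite{G2}. See also \cite{FL} for $d=3$
and \cite{GI} for flat tubes. For even $d$ the two summands in i) are invariant
under the conformal group (compare \cite[section 5.5]{KO}). In that case i)
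should be regarded as an explicit form of the conformal decomposition, for which
we claim no priority. For odd $d$ the Hardy norms are not conformally invariant,
and we do not know of an earlier proof of i) in general signature.

The Hardy spaces of holomorphic {\sl functions} were constructed in \cite{HOO}
for a class of spaces containing $a=1$, and by Gindikin, Kr\"otz and
\'Olafsson \cite{GKO} for a class containing $b=1$. The latter authors prove
that $H^2(\T^+)$ is a multiplicity-free part of the continuous spectrum, and in
their introduction they embed $H^2(\T^+)\oplus H^2(\T^-)$ in it. By ii), this
embedding is neither isometric nor of closed range when $d$ is odd. To our
knowledge the odd-dimensional part of ii), and iii), are new.

\vskip 0.2cm
Section 2 describes the tuboids and their compactification. In section 3 we
construct the Cauchy-type kernel and define the Hardy spaces. The decomposition
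is proved in section 4. Section 5 is concerned with the disconnected tuboids and
section 6 with the spaces $L^p(X)$. Section 7 collects the conclusions.

\section{The two tuboids of the complexified hyperboloid}

For complex vectors, $u\cdot u'$ is the bilinear Euclidean product,
$u^2=u\cdot u$, and $|u|$ is the Hermitian norm. We put $\N=\{0,1,2,\dots\}$ and
\[
\rho=\frac{d-1}2,\qquad s=\Big\lfloor\frac d2\Big\rfloor,\qquad
\delta=d-2s\in\{0,1\}.
\]
For $z=(u,v)$ let $[z\cdot z]=v^2-u^2$, and let $G$ be the identity component of
the real orthogonal group of this form. Let $\Delta$ be the Laplace--Beltrami
operator of the induced metric on $X$, and $\cL=-\Delta-\rho^2$.

We shall use the following classical facts \cite{S,R,Fa,vdB}. The operator $\cL$
is essentially self-adjoint on $C_0^\infty(X)$. Its eigenvalues are negative,
and the closed span $L^2_{\rm d}$ of its eigenfunctions is the sum of the
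discrete series. On the orthogonal complement $L^2_{\rm c}$ its spectrum is
$[0,\infty)$, and $\nu=\sqrt{\cL}$ is the parameter of the principal series.

\subsection{The tuboids and their compactification}

In the quadric $X^{(c)}=\{z=x+iy\in\C^{d+1}:[z\cdot z]=-1\}$ we define, as in
\cite{BM},
\[
\T_\chi=\{[y\cdot y]<0\},\qquad \T_L=\{[y\cdot y]>0\}.
\]
With $w=(w_0,v)\in\C^{b+1}$, the manifold $X^{(c)}$ is the chart $w_0=1$ of the
projective quadric $Q=\{(u:w):u^2=w^2\}$. In this chart
$|w|^2-|u|^2=2[y\cdot y]$. The two tuboids are therefore the affine parts of
\[
D_\chi=\{(u:w)\in Q:\ |u|>|w|\},\qquad D_L=\{(u:w)\in Q:\ |u|<|w|\}.
\]
These domains are exchanged when $(u,a)$ and $(w,b)$ are exchanged. We denote by
$\mathcal O(-s)$ the line bundle on $Q$ whose sections are the functions of
$(u,w)$ homogeneous of degree $-s$. In the chart $w_0=1$ they become scalar
functions which vanish to order $s$ at infinity.

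The real points of $Q$ are covered twice by $\Sigma=S^a\times S^b$. We write the
points of $\Sigma$ as $(\alpha,\theta)$, with $\theta=(c,\theta')$,
$c\in[-1,1]$, and denote by $\dd\Sigma$ the volume form of total mass 1. The
half $c>0$ parametrizes $X$ and its invariant measure:
\begin{equation}\label{param}
x=(\alpha,\theta')/c,\qquad \dd\sigma(x)=c^{-d}\,\dd\Sigma .
\end{equation}

\subsection{A map into the complex light-cone}

Every $u\in\C^{a+1}$ can be written as
\begin{equation}\label{normal}
u=\tfrac12(A\zeta+B\bar\zeta),\qquad \zeta=\alpha+i\beta,\qquad |A|\ge|B|,
\end{equation}
with $\alpha,\beta$ real and orthonormal. Since $u^2=AB$ and
$2|u|^2=|A|^2+|B|^2$, the number $\|u\|=|A|$ (the Lie norm of $u$) is given by
\begin{equation}\label{lie}
\|u\|^2=|u|^2+\big(|u|^4-|u^2|^2\big)^{1/2}.
\end{equation}
The same notation applies to $w\in\C^{b+1}$. We introduce the cone
$C^{(c)}=\{\xi\in\C^{a+1}\setminus0:\xi^2=0\}$ and the complex manifold
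\[
\mathcal W=\{(\xi,w)\in C^{(c)}\times\C^{b+1}:\ |\xi|\,\|w\|<\sqrt2\,\}.
\]

\begin{proposition}\label{Pxi}
a) On the open set $|u^2|<|u|^2$, the formula $\xi(u)=\bar\zeta/A$ defines a
smooth map into $C^{(c)}$, with $\xi(\lambda u)=\lambda^{-1}\xi(u)$ for
$\lambda\in\C^*$. The exterior product of any $a$ of the forms
$\bar\partial\xi_i$ vanishes.

b) If $(u:w)\in D_\chi$, then $\xi(u)$ is defined and
$(\xi(u),w)\in\mathcal W$.

c) If $\|w\|<1$ and $\theta\in S^b$, then $1-2\,w\cdot\theta+w^2\neq0$.
\end{proposition}

\begin{proof}
a) Eliminating $\zeta$ between (\ref{normal}) and its conjugate gives
\[
\xi(u)=\big(\bar u-\|u\|^{-2}\,\overline{u^2}\,u\big)
\big(|u|^4-|u^2|^2\big)^{-1/2}.
\]
Thus $\xi$ is well defined, smooth and homogeneous. On the complex plane spanned
by $\zeta$ and $\bar\zeta$, which passes through $u$, the numbers $A,B$ are
linear coordinates, and $\xi=\bar\zeta/A$ is holomorphic near $u$. The forms
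$\bar\partial\xi_i$ at $u$ therefore lie in a space of dimension $(a+1)-2$.

b) We have $|u^2|=|w^2|\le|w|^2<|u|^2$. By (\ref{lie}) this gives
$\|w\|<\|u\|$, while $|\xi(u)|=\sqrt2/\|u\|$.

c) Write $w$ in the form (\ref{normal}) and put $\kappa=\zeta\cdot\theta$, so
that $|\kappa|\le1$. The expression equals $(1-A\kappa)-B(\bar\kappa-A)$. It
cannot vanish, because $1-A\kappa\ne0$, $|B|<1$ and
$|1-A\kappa|^2-|\bar\kappa-A|^2=(1-|A|^2)(1-|\kappa|^2)\ge0$.
\end{proof}

\section{Cauchy-type representation for the cohomology of the tuboids}

We treat $D_\chi$. The corresponding statements for $D_L$ follow by exchanging
the two factors of $\Sigma$. Let $\cH_m(S^a)$ be the space of spherical
harmonics of degree $m$, and $Z_m$ its reproducing kernel for the probability
measure. A function or hyperfunction $h$ on $\Sigma$ has components
$h_{mn}\in\cH_m(S^a)\otimes\cH_n(S^b)$. Its {\sl spectrum} is the set of pairs
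$(m,n)$ with $h_{mn}\ne0$. The role of the quadrants of flat Fourier analysis is
played by
\begin{align*}
\Lambda_\chi&=\{(m,n)\in\N^2:\ m-n\in s-a+1+2\N\},\\
\Lambda_L&=\{(m,n)\in\N^2:\ n-m\in s-b+1+2\N\}.
\end{align*}

\subsection{Boundary values}

The complexification $\Sigma^{(c)}=\{u^2=w^2=1\}$ is mapped locally
biholomorphically into $Q$, and $\mathcal O(-s)$ is trivial over it. Let $V$ be
the manifold of triples $(\alpha,\beta,\theta)$, where
$(\alpha,\theta)\in\Sigma$ and $\beta$ is a unit vector orthogonal to $\alpha$.
It is a bundle of $(a-1)$-spheres over $\Sigma$. We orient the fibres by means
of the orientation of $S^a$, and $V$ by taking first the base and then the
fibre. For $r>0$ the cycle
\[
j_r:V\to\Sigma^{(c)},\qquad
j_r(\alpha,\beta,\theta)=(\alpha\cosh r+i\beta\sinh r,\ \theta)
\]
lies over $D_\chi$.

Let $\Phi$ be a smooth $\bar\partial$-closed $(0,a-1)$-form on $D_\chi$ with
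values in $\mathcal O(-s)$. Its boundary value is the hyperfunction on $\Sigma$
defined by
\begin{equation}\label{bv}
\langle\bv\Phi,\varphi\rangle=\int_V j_r^*(\varphi\,\dd\Sigma\wedge\Phi).
\end{equation}
Here $\varphi$ is real-analytic, $\varphi\,\dd\Sigma$ is continued as a
holomorphic $d$-form, and $r$ is small (see \cite{CGT} for the general notion).
The form under the integral is closed. By Stokes' theorem, (\ref{bv}) is
independent of $r$ and depends only on the class of $\Phi$ in
$H^{a-1}(D_\chi,\mathcal O(-s))$. For $a=1$ the fibre consists of two points,
and $\bv\Phi$ is the difference of the ordinary boundary values from the two
components of $D_\chi$.

Intrinsically, $\varphi\,\dd\Sigma$ is a holomorphic $d$-form with values in
$\mathcal O(s)$ near $\Sigma$. For small $r$, a path in $G$ deforms $j_r$
through cycles which stay close to $\Sigma$ and lie over $D_\chi$. Hence $\bv$
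commutes with $G$, when $\bv\Phi$ is extended to the real cone $u^2=w^2$ by
positive homogeneity of degree $-s$.

\subsection{The kernel}

Let $\Omega$ be the holomorphic $(a-1)$-form on $C^{(c)}$ obtained by
contracting the Leray form $\dd\xi_0\wedge\dots\wedge\dd\xi_a/\dd(\xi^2)$ with
the Euler field. It is invariant under $SO(a+1)$ and homogeneous of degree
$a-1$. On the section $\xi\cdot\alpha=1$ it is a nonzero multiple of the Leray
form of that complex sphere. We can therefore normalize it so that it induces
the invariant probability measure $\dd\beta$ on each sphere
$\{\alpha-i\beta\}$, with $\alpha$ fixed.

We define the polynomials
\[
N_1(m)=2,\qquad
N_a(m)=\frac{2m+a-1}{(a-1)!}\prod_{i=1}^{a-2}(m+i)\quad(a\ge2).
\]
One has $N_a(m)=\dim\cH_m(S^a)$ for $m\in\N$, except when $a=1$ and $m=0$. The
Cauchy-type kernel is
\begin{equation}\label{K}
K(\xi,w;\alpha,\theta)=\left.N_a\Big(\eta\frac{\partial}{\partial\eta}\Big)\,
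\frac{\eta^{\,s-a+1}}{(1-2\eta\,w\cdot\theta+\eta^2w^2)^{(b+1)/2}}\,
\right|_{\eta=\xi\cdot\alpha}.
\end{equation}

To see that it is well defined, expand
$(1-2\eta\,w\cdot\theta+\eta^2w^2)^{-(b+1)/2}=\sum_j\eta^jC_j(w,\theta)$. Each
$C_j$ is a homogeneous polynomial of degree $j$ in $w$, and the series converges
for $|\eta|\,\|w\|<1$ by Proposition \ref{Pxi}c). Since $s\ge1$, any negative
exponent of $\eta$ in (\ref{K}) lies between $2-a$ and $-1$, and is a zero of
$N_a$. Moreover $|\xi\cdot\alpha|\le|\xi|/\sqrt2$ on $C^{(c)}$. Therefore
\begin{equation}\label{Kser}
K=\sum_{m\ge\max(0,\,s-a+1)}N_a(m)\,(\xi\cdot\alpha)^m\,C_{m-s+a-1}(w,\theta),
\end{equation}
with uniform convergence on the compact subsets of $\mathcal W\times\Sigma$.

For $h\in L^1(\Sigma)$ we put
\begin{equation}\label{Cauchy}
F(\xi,w)=\int_\Sigma K(\xi,w;\alpha,\theta)\,h(\alpha,\theta)\,\dd\Sigma,
\qquad
\cC_\chi h=F(\xi(u),w)\,(\xi^*\Omega)^{0,a-1},
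\end{equation}
where the last factor is the component of type $(0,a-1)$ of the pull-back of
$\Omega$ by $u\mapsto\xi(u)$.

\begin{proposition}\label{PC}
$\cC_\chi h$ is a smooth $\bar\partial$-closed form on $D_\chi$ with values in
$\mathcal O(-s)$. It depends only on the components $h_{mn}$ with
$(m,n)\in\Lambda_\chi$, and
\[
\bv\,\cC_\chi h=\sum_{(m,n)\in\Lambda_\chi}h_{mn}.
\]
\end{proposition}

\begin{proof}
The function $F$ is holomorphic in $\mathcal W$, so the form is smooth by
Proposition \ref{Pxi}b). Multiply $(u,w)$ by a nonvanishing holomorphic function
$\lambda$. Then $F(\xi(u),w)$ is multiplied by $\lambda^{a-1-s}$. The form
$\xi^*\Omega$ is multiplied by $\lambda^{1-a}$, because the contraction of
$\Omega$ with the Euler field vanishes. Thus $\cC_\chi h$ takes its values in
$\mathcal O(-s)$.

The form $\bar\partial\,\cC_\chi h$ is the $(0,a)$-component of the pull-back of
the holomorphic $a$-form $\dd(F\Omega)$ by $(u,w)\mapsto(\xi(u),w)$. This
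component is a combination of products of $a$ forms $\bar\partial\xi_i$. It
vanishes by Proposition \ref{Pxi}a).

These arguments apply equally to the contribution $F_m$ of each term of
(\ref{Kser}), and (\ref{bv}) can be computed term by term. Since $\dd\Sigma$ has
type $(d,0)$, we may replace $(\xi^*\Omega)^{0,a-1}$ by $\xi^*\Omega$ in that
integral. On the cycle $j_r$ we have $\xi=e^{-r}(\alpha-i\beta)$, and $F_m$ is a
polynomial, so we can let $r$ tend to $0$. The boundary value of the $m$-th term
is thus the function $\int F_m(\alpha-i\beta,\theta)\,\dd\beta$. It is evaluated
by the two identities
\[
N_a(m)\int\big((\alpha-i\beta)\cdot\tilde\alpha\big)^m\dd\beta
=Z_m(\alpha,\tilde\alpha),\qquad
C_j(\theta,\tilde\theta)=\sum_{n\in j-2\N,\ n\ge0}Z_n(\theta,\tilde\theta).
\]
The first is Laplace's formula: the integral is a harmonic polynomial of degree
$m$ in $\tilde\alpha$, zonal about $\alpha$ and equal to $1$ at $\alpha$. The
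second follows from the expansion
$(1-\eta^2)(1-2\eta\,\theta\cdot\tilde\theta+\eta^2)^{-(b+1)/2}
=\sum_n\eta^nZ_n$ of the Poisson kernel. For $j=m-s+a-1$, the pairs $(m,n)$
which occur are exactly those of $\Lambda_\chi$. By homogeneity and analytic
continuation in $w$, the second identity also shows that $K(\xi,w;\cdot)$ has
its spectrum in $\Lambda_\chi$.
\end{proof}

For uniqueness we use two published results on the homogeneous space
\[
D_\chi=O(a+1,b+1)/\big(SO(2)\times O(a-1,b+1)\big).
\]
First, $\bar\partial$ has closed range, so that
$H^{a-1}(D_\chi,\mathcal O(-s))$ is a continuous representation in a Fr\'echet
space (Wong \cite{W}). Second, its vectors which are finite under
$K_0=SO(a+1)\times SO(b+1)$ form a $K_0$-module isomorphic to
$\bigoplus_{(m,n)\in\Lambda_\chi}\cH_m(S^a)\otimes\cH_n(S^b)$. This is
\cite[Fact 5.4]{KO}, with $p=a+1$, $q=b+1$ and
$\lambda=s-d/2\in\{0,-\frac12\}$; the hypothesis there is $\lambda>-1$.

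\begin{proposition}\label{Pinj}
The map $\bv$ is injective on $H^{a-1}(D_\chi,\mathcal O(-s))$, and all boundary
values have their spectrum in $\Lambda_\chi$. A class whose boundary value $h$
is integrable is represented by $\cC_\chi h$.
\end{proposition}

\begin{proof}
By Proposition \ref{PC}, $\cC_\chi$ maps the above direct sum equivariantly into
the cohomology, with $\bv$ as a left inverse. The multiplicities being finite,
its image consists of all the $K_0$-finite vectors. The kernel of $\bv$ is then
a closed invariant subspace without nonzero $K_0$-finite vectors, hence is zero.
For $(m,n)\notin\Lambda_\chi$, the continuous map $\Phi\mapsto(\bv\Phi)_{mn}$
vanishes on the $K_0$-finite vectors, which are dense. The last assertion now
follows from Proposition \ref{PC}.
\end{proof}

\subsection{The Hardy spaces}

\begin{definition}
The Hardy space $H^2(\T_\chi)$ consists of the classes in
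$H^{a-1}(D_\chi,\mathcal O(-s))$ whose boundary value is a function
$h\in L^1(\Sigma)$ such that $f=c^sh|_{c>0}$ belongs to $L^2(X)$. We call $f$
the boundary value on $X$. The space $H^2(\T_L)$ is defined in the same way
inside $H^{b-1}(D_L,\mathcal O(-s))$.
\end{definition}

For $f\in L^2(X)$, let $h_\chi[f]$ and $h_L[f]$ be the extensions of $c^{-s}f$
to $\Sigma$ which have the respective parities $(-1)^{s-a+1}$ and
$(-1)^{s-b+1}$ under $(\alpha,\theta)\mapsto(-\alpha,-\theta)$. These are the
parities imposed by $\Lambda_\chi$ and $\Lambda_L$; note that they are opposite
when $d$ is odd. Both extensions belong to $L^2(\Sigma)$, since by (\ref{param})
\begin{equation}\label{norm}
\|f\|^2=\int_{c>0}|h|^2\,c^{-\delta}\,\dd\Sigma .
\end{equation}
By Propositions \ref{PC} and \ref{Pinj}, a class is determined by $f$. We
therefore identify the Hardy spaces with the closed subspaces of $L^2(X)$ given
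by
\begin{equation}\label{spec}
\begin{split}
H^2(\T_\chi)&=\{f:\ h_\chi[f]\text{ has its spectrum in }\Lambda_\chi\},\\
H^2(\T_L)&=\{f:\ h_L[f]\text{ has its spectrum in }\Lambda_L\}.
\end{split}
\end{equation}

\begin{remark}\label{R2}
Let $a=b=1$. Then $\eta^{-1}+\eta u^2=2\,u\cdot\alpha$ for
$\eta=\xi(u)\cdot\alpha$, and (\ref{K}) becomes
$(u\cdot\alpha-w\cdot\theta)^{-1}=2c^{-1}[(z-x)\cdot(z-x)]^{-1}$. This is the
Cauchy kernel of \cite{BM}. The coordinates of that paper are
\[
u=(1-\lambda\mu,\ \lambda+\mu),\qquad w=(\lambda-\mu,\ 1+\lambda\mu).
\]
With $\lambda=\tan\phi_1$ and $\mu=\tan\phi_2$ one has
$f/(\lambda-\mu)=h\cos\phi_1\cos\phi_2$. The frequencies of $h$ in
$(\phi_1,\phi_2)$ are odd, and $\Lambda_\chi$ and $\Lambda_L$ each correspond to
a pair of opposite quadrants. The functions $e^{i(2j+1)\phi_1}\cos\phi_1$,
$j\in\N$, span the Hardy space of the upper $\lambda$-half-plane. Hence
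(\ref{spec}) gives back the four Hardy spaces of \cite{BM}, grouped in pairs.
\end{remark}

\section{Decomposition in the Hardy spaces of the two tuboids}

\begin{theorem}\label{T1}
For all $a,b\ge1$,
\[
H^2(\T_\chi)=L^2_{\rm d},\qquad H^2(\T_L)=L^2_{\rm c}.
\]
Every $f\in L^2(X)$ is thus, in a unique way, the sum $f_\chi+f_L$ of the
boundary values of two Hardy classes, and this sum is orthogonal. The classes
are represented by the Cauchy-type integrals $\cC_\chi h_\chi[f_\chi]$ and
$\cC_Lh_L[f_L]$. If $d$ is even, $f_\chi$ and $f_L$ can be replaced by $f$ in
these integrals.
\end{theorem}

The proof reduces to one variable. Let $Y\in\cH_m(S^a)$, and let $Y'$ be a
harmonic polynomial on $\R^b$, homogeneous of degree $k$ (with $k\in\{0,1\}$ if
$b=1$). As $Y$ and $Y'$ run through orthogonal bases, $L^2(X)$ is the orthogonal
sum of the spaces of functions
\begin{equation}\label{type}
f=Y(\alpha)\,Y'(\theta')\,c^s\varphi(c),\qquad
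\|f\|^2={\rm cst}\int_0^1|\varphi|^2\,c^{-\delta}\,W(c)\,\dd c ,
\end{equation}
where $W(c)=(1-c^2)^{k+b/2-1}$. The space $\cH_n(S^b)$ is spanned by the
functions $Y'(\theta')p_{n-k}(c)$, $k\le n$, where $p_j$ is the orthogonal
polynomial of degree $j$ for the weight $W$ on $(-1,1)$. The conditions
(\ref{spec}) therefore bear separately on each space (\ref{type}). These spaces
also reduce $\cL$. In each of them we put $M=m-k-s+a-1$ and consider the
finite-dimensional subspace (possibly zero)
\[
\mathcal E=\big\{f:\ \varphi\in{\rm span}\{c^j:\ j\in M-2\N,\ j\ge\delta\}\big\}.
\]

\begin{proposition}\label{PE}
A function of the form (\ref{type}) belongs to $H^2(\T_\chi)$ if and only if it
lies in $\mathcal E$. It belongs to $H^2(\T_L)$ if and only if it is orthogonal
to $\mathcal E$.
\end{proposition}

\begin{proof}
We have $h_\chi[f]=YY'\varphi$, where $\varphi$ is extended to $(-1,1)$ with the
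parity $(-1)^M$. Its spectrum lies in $\Lambda_\chi$ exactly when $\varphi$ is a
combination of the $p_j$, or equivalently of the $c^j$, with $j\in M-2\N$ and
$j\ge0$. The finiteness of the norm (\ref{type}) excludes $j=0$ when $\delta=1$.

In $h_L[f]$, the function $\varphi$ is extended with the parity of
\[
m-k+s-b+1=M-\delta+2 .
\]
The spectrum lies in $\Lambda_L$ exactly when only the $p_j$ with
$j\ge M-\delta+2$ occur in $\varphi$. This means that $\varphi$ is orthogonal,
for the weight $W$, to the monomials $c^{j-\delta}$ with $j\in M-2\N$ and
$j\ge\delta$. The integrands being even, these conditions read
$\int_0^1\varphi\,c^j\,c^{-\delta}W\dd c=0$. By (\ref{type}) they say that
$f\perp\mathcal E$.
\end{proof}

The next statement is the classical description of the discrete series
\cite{S}. We include its proof in the present notation.

\begin{proposition}\label{Pd}
$\mathcal E$ is the span of the square-integrable eigenfunctions of $\cL$ of the
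form (\ref{type}).
\end{proposition}

\begin{proof}
Put $c=1/\cosh t$, so that $|v|=\sinh t$. On functions $Y(\alpha)Y'(v)g(t)$, the
operator $\Delta$ acts on $g$ as
\[
\partial_t^2+\big(a\tanh t+(b-1+2k)\coth t\big)\partial_t+k(k+d-1)
+\frac{m(m+a-1)}{\cosh^2t}.
\]
For $f_\gamma=Y(\alpha)Y'(\theta')c^\gamma$ we have $g=(\cosh t)^{-\gamma-k}$,
and we obtain
\begin{equation}\label{rec}
\cL f_\gamma=-(\gamma-\rho)^2f_\gamma+(\gamma+k+m)(\gamma-s-M)\,f_{\gamma+2}.
\end{equation}
The space $\mathcal E$ is spanned by the smooth functions $f_\gamma$ with
$\gamma\in s+M-2\N$ and $\gamma>\rho$. By (\ref{rec}) it lies in the domain of
$\cL$ and is invariant. It is therefore spanned by eigenfunctions.

Conversely, let $\cL f=-\lambda^2f$ with $\lambda>0$. The radial equation has
the exponents $\rho\pm\lambda$ at $c=0$, and only $\rho+\lambda$ gives a
square-integrable solution. By (\ref{rec}), $f$ is a multiple of
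\[
f_{\rho+\lambda}\cdot{}_2F_1\Big(\frac{\rho+\lambda+k+m}2,\
\frac{\rho+\lambda-s-M}2;\ 1+\lambda;\ c^2\Big).
\]
For fixed $Y$, the eigenvalue equation is elliptic in $v\in\R^b$ with analytic
coefficients. The hypergeometric factor is thus analytic in $v^2=c^{-2}-1$ at
$v=0$. If its series did not terminate, it would have radius of convergence $1$
and coefficients eventually of one sign. By Pringsheim's theorem it would then
be singular at $c^2=1$. Hence the series terminates, which means that
$\rho+\lambda\in s+M-2\N$ and $f\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The two equalities follow from Propositions \ref{PE} and \ref{Pd}, and the
integral representations from Proposition \ref{Pinj}. For even $d$ the maps
$h_\chi$ and $h_L$ coincide, and $\Lambda_\chi\cap\Lambda_L=\emptyset$.
Proposition \ref{PC} then gives $\cC_\chi h_\chi[f_L]=0$ and
$\cC_Lh_L[f_\chi]=0$.
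\end{proof}

We denote by $P_\chi$ and $P_L$ the orthogonal projections $f\mapsto f_\chi$ and
$f\mapsto f_L$.

\begin{remark}
For odd $d$, the component $f_\chi$ is obtained from $f$ by the Cauchy-type
integral of the next dimension. Write the points of $S^{b+1}$ as
$(c\cos\phi,c\sin\phi,\theta')$. Split $f=f^{(0)}+f^{(1)}$, with
$f^{(r)}(-x)=(-1)^{s-a+r}f^{(r)}(x)$, and put
$h'[f]=c^{-s-1}(f^{(0)}+e^{i\phi}f^{(1)})$. The map $h'$ is a multiple of an
isometry into $L^2(S^a\times S^{b+1})$. For the pair $(a,b+1)$ and for each $m$,
the operator $\bv\,\cC_\chi$ is the orthogonal projection onto the homogeneous
polynomials of degree $m-s+a-2$ on $S^{b+1}$. It commutes with the rotations of
$\phi$ and with $O(b)$. On the space (\ref{type}) only $r\equiv M-1\pmod 2$
occurs, and the polynomials of the corresponding type are spanned by the
$Y'(\theta')e^{ir\phi}c^{j-1}$ with $j\in M-2\N$ and $j\ge1$. Hence
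$\bv\,\cC_\chi h'[f]=h'[f_\chi]$.
\end{remark}

\section{The disconnected tuboids and the parity of the dimension}

\subsection{Hardy spaces of holomorphic functions}

If $a=1$, the cone $C^{(c)}$ consists of the two punctured lines spanned by
$(1,\pm i)$. Accordingly $\T_\chi$ has two components $\T_\rightarrow$ and
$\T_\leftarrow$, and a class is a pair of holomorphic functions. The Hardy space
of one component consists of the classes which vanish on the other. By
(\ref{Kser}), $\cC_\chi h$ involves on one component only the positive
frequencies of $h$ in the angle of $\alpha$, and on the other only the negative
ones. In view of Propositions \ref{PC} and \ref{Pinj}, the two Hardy spaces are
thus distinguished by the sign of these frequencies. The rotations of $\alpha$
act unitarily on $L^2(X)$, so that in every dimension
\[
L^2_{\rm d}=H^2(\T_\rightarrow)\oplus H^2(\T_\leftarrow)\qquad(a=1).
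\]

In the rest of this section $b=1$. The components of $\T_L$ are
$\T^\pm=\T_L\cap\{\pm{\rm Im}\,v>0\}$. We put $\theta=(\cos\tau,\sin\tau)$. In
the same way, $f\in H^2(\T^\pm)$ if and only if $h_L[f]$ contains only terms
\begin{equation}\label{freq}
Y(\alpha)\,e^{\pm in\tau},\qquad Y\in\cH_m(S^a),\quad n\in m+s+2\N .
\end{equation}
In particular $H^2(\T^+)\cap H^2(\T^-)=0$. However, the translations of $\tau$
do not preserve the norm (\ref{norm}) when $d$ is odd. Let $P^\pm$ be the
orthogonal projections onto $H^2(\T^\pm)$, and let $Jf(x)=f(-x)$.

\begin{theorem}\label{T2}
On de Sitter space of dimension $d\ge2$,
\begin{equation}\label{angle}
P^++P^-=\Big(1+\frac{\sin(\pi d/2)}{\cosh\pi\sqrt{\cL}}\,J\Big)P_L .
\end{equation}
If $d$ is even, $L^2_{\rm c}$ is the orthogonal sum of $H^2(\T^+)$ and
$H^2(\T^-)$. If $d$ is odd, these two spaces are not orthogonal, and
\begin{equation}\label{range}
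H^2(\T^+)+H^2(\T^-)=
\big\{f\in L^2_{\rm c}:\ f-(-1)^\rho Jf\in{\rm Dom}\,\cL^{-1/2}\big\}.
\end{equation}
This is a dense proper subspace of $L^2_{\rm c}$.
\end{theorem}

For even $d$ we have $\delta=0$. The norm (\ref{norm}) is then that of
$L^2(\Sigma)$ up to a constant factor, and the theorem follows from
(\ref{freq}). The odd case will be deduced from a statement on the real line.

\subsection{Odd dimensions: reduction to the free operator}

Let $d$ be odd. We put $v=\sinh t$ with $t\in\R$, so that
$c=\cos\tau=1/\cosh t$, $\sin\tau=\tanh t$ and $\dd\tau=c\,\dd t$, with
$|\tau|<\pi/2$. For $Y\in\cH_m(S^a)$ we write $f=Y(\alpha)\,c^\rho g(t)$, where
$g\in L^2(\R,\dd t)$. Then $J$ acts on $g$ as $(-1)^mR$, where $Rg(t)=g(-t)$,
and $\cL$ acts as
\[
\cL_\ell=-\partial_t^2-\frac{\ell(\ell+1)}{\cosh^2t},\qquad
\ell=m+\rho-1\in\N .
\]
We introduce the functions
\[
E_\gamma(t)=c^{1/2}e^{i\gamma\tau}=(\cosh t)^{\gamma-1/2}(1-i\sinh t)^{-\gamma}.
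\]
When $\gamma$ runs through a class modulo $2\mathbb Z$, they form an orthogonal
basis of $L^2(\R)$. Also $RE_\gamma=E_{-\gamma}$.

Any $g$ can be written as $g=E_{\ell+3/2}\,\psi(e^{2i\tau})$, with $\psi$
square-integrable on the circle. Since $\ell+\frac32=m+s+\frac12$, we then have
\[
h_L[f]=Y(\alpha)\,e^{i(m+s)\tau}\Big(\frac{1+e^{2i\tau}}2\Big)^{1/2}
\psi(e^{2i\tau}).
\]
The square root is a bounded outer function of $e^{2i\tau}$. By (\ref{freq}) and
Smirnov's theorem, $f\in H^2(\T^+)$ if and only if $\psi$ belongs to the Hardy
space of the disc. Thus $P^+$ acts on $g$ as the orthogonal projection
$P^+_\ell$ onto the closed span of the $E_\gamma$ with
$\gamma\in\ell+\frac32+2\N$. Likewise $P^-$ acts as $P^-_\ell=RP^+_\ell R$. (In
particular $H^2(\T^+)$ is $(ce^{i\tau})^{d/2}$ times the classical Hardy space
of the Lie ball, in agreement with \cite[Theorem A]{GKO}.)

\begin{proposition}\label{Pell}
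Let $\Pi_\ell$ be the projection onto the continuous spectral subspace of
$\cL_\ell$. For all $\ell\in\N$,
\[
P^+_\ell+P^-_\ell=
\Big(1-\frac{(-1)^\ell R}{\cosh\pi\sqrt{\cL_\ell}}\Big)\Pi_\ell .
\]
The continuous spectrum of $\cL_\ell$ is $[0,\infty)$ both on even and on odd
functions.
\end{proposition}

\begin{proof}
a) Let $\ell=0$, so that $\Pi_0=1$. We represent $g$ by the pairs
$(\hat g(\nu),\hat g(-\nu))$, $\nu>0$, where
$\hat g(\nu)=\int g(t)e^{-i\nu t}\dd t$. For $n\in\N$, the function
$E=E_{n+1/2}$ is holomorphic and exponentially decreasing in the strip
$0\le{\rm Im}\,t\le\pi$, where ${\rm Re}(1-i\sinh t)\ge1$. It satisfies
$E(i\pi-t)=(-1)^nE(t)$. Shifting the contour to ${\rm Im}\,t=\pi$ gives
\[
\hat E(\nu)=(-1)^ne^{\pi\nu}\hat E(-\nu).
\]
Consider the basis $E_\gamma$, $\gamma\in\frac32+2\mathbb Z$. Its elements with
$\gamma>0$ are the $E_{n+1/2}$ with $n$ odd, and their pairs lie on the line
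spanned by $(e^{\pi\nu},-1)$. The other elements are the $RE_{n+1/2}$ with $n$
even, and their pairs lie on the orthogonal line, spanned by $(1,e^{\pi\nu})$.
Since the basis is complete, $P_0^+$ is the projection onto the first line for
almost every $\nu$. Therefore
\[
P_0^\pm=\frac1{2\cosh\pi\nu}
\begin{pmatrix}e^{\pm\pi\nu}&-1\\-1&e^{\mp\pi\nu}\end{pmatrix}.
\]
As $R$ exchanges the two entries of a pair and $\cL_0$ is the multiplication by
$\nu^2$, the statement holds for $\ell=0$.

b) For $\ell\ge1$ we use the classical Darboux factorization. The operator
$\cA=\partial_t-\ell\tanh t$, defined on the Sobolev space $W^{1,2}(\R)$,
satisfies
\[
\cA^*\cA=\cL_{\ell-1}+\ell^2,\qquad \cA\cA^*=\cL_\ell+\ell^2,\qquad
\cA R=-R\cA .
\]
It is injective, and $\ker\cA^*$ is spanned by the eigenfunction $c^\ell$ of
$\cL_\ell$. The isometry $U$ in the polar decomposition $\cA=U|\cA|$ therefore
anticommutes with $R$, intertwines $\cL_{\ell-1}$ with $\cL_\ell$, and maps the
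continuous subspace of the former onto that of the latter. The proposition will
follow by induction once we show that
\begin{equation}\label{UPU}
P^+_\ell=UP^+_{\ell-1}U^* .
\end{equation}

A direct differentiation gives
\begin{equation}\label{AE}
\cA E_\gamma=\tfrac i2\Big[\big(\gamma+\ell+\tfrac12\big)E_{\gamma+1}
+\big(\gamma-\ell-\tfrac12\big)E_{\gamma-1}\Big].
\end{equation}
The second coefficient vanishes at $\gamma=\ell+\frac12$. Hence
$\cA P^+_{\ell-1}=P^+_\ell\cA$ on the finite combinations of the basis
$E_\gamma$, $\gamma\in\ell+\frac12+2\mathbb Z$. These combinations form a core
of $\cA$, because a test function has rapidly decreasing coefficients in this
basis, while $\|\cA E_\gamma\|=O(1+|\gamma|)$. Thus $\cA$ is the direct sum of a
closed operator between the ranges of the two projections and a closed operator
between their kernels. It follows that $UP^+_{\ell-1}=P^+_\ell U$.

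Finally, (\ref{AE}) shows by induction on $\gamma$ that each $E_\gamma$ with
$\gamma\in\ell+\frac32+2\N$ lies in the range of $\cA$. Hence
$P^+_\ell UU^*=P^+_\ell$, and (\ref{UPU}) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for odd $d$]
Since $-(-1)^\ell R=(-1)^\rho J$ and $(-1)^\rho=\sin(\pi d/2)$, Proposition
\ref{Pell} gives (\ref{angle}). Let $S(f^+,f^-)=f^++f^-$ on the product of the
two Hardy spaces. Then $SS^*=P^++P^-$, and by polar decomposition the range of
$S$ is that of $(P^++P^-)^{1/2}$.

On the part of $L^2_{\rm c}$ where $J=(-1)^\rho$, the operator (\ref{angle})
lies between $1$ and $2$ and is invertible. On the part where $J=-(-1)^\rho$ it
equals $1-1/\cosh\pi\sqrt{\cL}$. This function of $\cL$ is bounded above and
below by positive multiples of $\min(1,\cL)$, so the range of its square root is
the domain of $\cL^{-1/2}$. This proves (\ref{range}). That domain is dense
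because $0$ is not an eigenvalue. It is a proper subspace because $0$ belongs to
the spectrum for both parities. The two Hardy spaces cannot be orthogonal, since
their sum is not closed.
\end{proof}

\begin{remark}
The obstruction can already be seen on test functions. Let $d=3$ and
$f=g(t)/\cosh t$, with $g\in C_0^\infty(\R)$. Here $\ell=0$, so that
$f\in L^2_{\rm c}$. By (\ref{range}), $f$ belongs to $H^2(\T^+)+H^2(\T^-)$ if
and only if $\int g\,\dd t=0$.
\end{remark}

\section{The decomposition in the spaces $L^p(X)$}

We say that an operator on $L^2(X)$ is bounded in $L^p$ if it is bounded for the
norm of $L^p(X)$ on $L^2(X)\cap L^p(X)$.

\begin{theorem}\label{T3}
Let $1\le p\le\infty$. Let $P$ be the orthogonal projection onto the Hardy space
of $\T_\chi$, of $\T_L$, or of a component of one of these tuboids. Then $P$ is
bounded in $L^p$ if and only if
\[
p=2,\qquad\text{or}\qquad d=2\ \text{ and }\ 1<p<\infty .
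\]
For $d=2$ and $1<p<\infty$, each of the four projections associated with
$\T^+,\T^-,\T_\rightarrow,\T_\leftarrow$ has the norm
\[
\|P\|_{L^p\to L^p}=\frac1{\sin^2(\pi/p)} .
\]
\end{theorem}

\subsection{The one-sheeted hyperboloid}

Let $d=2$ and $1<p<\infty$. In the coordinates of Remark \ref{R2}, $\dd\sigma$
is proportional to $\dd\lambda\,\dd\mu/(\lambda-\mu)^2$. The four projections
are the products $S_\lambda^\pm S_\mu^\pm$, with independent signs, where
\[
S^\pm_\lambda f=(\lambda-\mu)\,\mathcal R^\pm_\lambda
\Big[\frac f{\lambda-\mu}\Big].
\]
Here $\mathcal R^\pm_\lambda$ are the Riesz projections onto the Hardy spaces of
the two half-planes in the variable $\lambda$, and $S_\mu^\pm$ is defined
similarly \cite[section 3.4]{BM}. By a theorem of Hollenbeck and Verbitsky
\cite{HV}, the norm of $\mathcal R^\pm$ in $L^p(\R)$ is $1/\sin(\pi/p)$.

Fix $\mu$ and put $\lambda'=-1/(\lambda-\mu)$. This is an affine parameter on
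the corresponding generatrix of $X$. The substitution
$F(\lambda)\mapsto(\lambda-\mu)F(\lambda)$ is unitary from $L^2(\dd\lambda)$ to
$L^2(\dd\lambda')$, and it preserves the Hardy space of each half-plane. Hence
$S^\pm_\lambda=\mathcal R^\pm_{\lambda'}$, while the invariant measure becomes
the unweighted measure $\dd\lambda'\dd\mu$. By Fubini's theorem,
$S^\pm_\lambda$ has norm at most $1/\sin(\pi/p)$ in $L^p(X)$. The same holds for
$S^\pm_\mu$, which gives the upper bound.

For the lower bound, let $\varphi_i,\psi_i\in C_0^\infty(\R)$ and
\[
f=(\lambda-\mu)\,\varphi_1\Big(\frac{\lambda-1}\varepsilon\Big)
\varphi_2\Big(\frac\mu\varepsilon\Big),\qquad
g=(\lambda-\mu)\,\psi_1\Big(\frac{\lambda-1}\varepsilon\Big)
\psi_2\Big(\frac\mu\varepsilon\Big).
\]
As $\varepsilon\to0$, the factor $\lambda-\mu$ tends to $1$ on the supports, and
\[
\frac{|(Pf,g)|}{\|f\|_p\|g\|_{p'}}\longrightarrow\prod_{i=1,2}
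\frac{|(\mathcal R^\pm\varphi_i,\psi_i)|}{\|\varphi_i\|_p\|\psi_i\|_{p'}},
\qquad \frac1p+\frac1{p'}=1 .
\]
The supremum of the right-hand side is $1/\sin^2(\pi/p)$. This proves the
positive part of Theorem \ref{T3}.

\begin{remark}
For $d=2$ the function $c$ belongs to $L^{p'}(X)$ whenever $p'>1$. By H\"older's
inequality, $f\mapsto h_\chi[f]=h_L[f]$ is then continuous from $L^p(X)$ to
$L^1(\Sigma)$. The spectral conditions thus pass to the limit, and Proposition
\ref{PC} applies. Every $f\in L^p(X)$, $1<p<\infty$, is therefore the sum of
four functions of $L^p(X)$ which are the boundary values of its Cauchy integrals
in the four tuboids.
\end{remark}

\subsection{The remaining cases: passage to the tangent space}

We adapt the transplantation argument of Kenig, Stanton and Tomas \cite{KST}.
Choose local coordinates $y\in\R^d$, centred at a point of $X$, in which
$\dd\sigma=\dd y$. Let $\mathcal D$ be the second-order part of $\cL$ with its
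coefficients frozen at $y=0$. Its symbol $q$ is a quadratic form of signature
$(b,a)$. Let $P_0$ be the Fourier multiplier by the indicator function of the
cone $q>0$. For $\varphi\in C_0^\infty(\R^d)$ and small $\varepsilon$, we regard
$\varphi_\varepsilon(y)=\varepsilon^{-d/2}\varphi(y/\varepsilon)$ as a function
on $X$.

\begin{proposition}\label{Pscale}
For all test functions $\varphi,\psi$, one has
$(P_L\varphi_\varepsilon,\psi_\varepsilon)\to(P_0\varphi,\psi)$ as
$\varepsilon\to0$. If $b=1$, the same holds with $P^++P^-$ in place of $P_L$.
\end{proposition}

\begin{proof}
Let $z\in\C\setminus\R$. For every test function $g$,
\[
\big\|(\varepsilon^2\cL-z)g_\varepsilon-((\mathcal D-z)g)_\varepsilon\big\|_2
\longrightarrow0 .
\]
The functions $(\mathcal D-z)g$ are dense in $L^2(\R^d)$, and all resolvents
have norm at most $1/|{\rm Im}\,z|$. Approximating $\varphi$ by such functions,
we obtain
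\[
\big((\varepsilon^2\cL-z)^{-1}\varphi_\varepsilon,\varphi_\varepsilon\big)
\longrightarrow\big((\mathcal D-z)^{-1}\varphi,\varphi\big).
\]
The spectral measure $m_\varepsilon$ of $\varepsilon^2\cL$ in the vector
$\varphi_\varepsilon$ therefore converges weakly to that of $\mathcal D$ in the
vector $\varphi$, which has the same mass. The limit has no atom at $0$, since
the cone $q=0$ has measure zero. By Theorem \ref{T1}, $P_L$ is the spectral
projection of $\varepsilon^2\cL$ for $[0,\infty)$. This gives the first
assertion for $\psi=\varphi$, and polarization gives it in general.

If $b=1$, then by (\ref{angle})
\[
\|(P^++P^--P_L)\varphi_\varepsilon\|_2^2\le
\int_{[0,\infty)}\frac{\dd m_\varepsilon(x)}{\cosh^2(\pi\sqrt x/\varepsilon)} .
\]
The right-hand side tends to $0$, again because the limit measure has no atom at
$0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T3}]
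Suppose that $P$ is bounded in $L^p$. Complex conjugation exchanges the Hardy
spaces of the two components of a disconnected tuboid, and $P_\chi+P_L=1$. In
all cases, therefore, either $P_L$ or $P^++P^-$ is bounded in $L^p$. Since
$\|\varphi_\varepsilon\|_p\|\psi_\varepsilon\|_{p'}=\|\varphi\|_p\|\psi\|_{p'}$,
Proposition \ref{Pscale} shows that the indicator function of $q>0$ is a Fourier
multiplier of $L^p(\R^d)$ and of $L^{p'}(\R^d)$. Multipliers of $L^1$ are
continuous, so $1<p<\infty$.

After a linear change of variables the cone is
$\{(k,k')\in\R^a\times\R^b:|k|<|k'|\}$. Almost every section of a multiplier of
$L^p$, obtained by fixing some of the variables, is again a multiplier of $L^p$
\cite{dL}. The indicator function of a ball in dimension $\max(a,b)$ is
therefore such a multiplier. If $d\ge3$ this dimension is at least $2$, and
Fefferman's theorem \cite{Fe} gives $p=2$.
\end{proof}

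\section{Conclusion: the range of validity of the holomorphic decomposition}

The theorem of Bros and Moschella combines two separations. The first one,
between the chiral and the Lorentz tuboids, holds on every real hyperboloid with
indefinite metric. It always coincides with the separation of the discrete and
the continuous series, and both components have the integral representation
(\ref{Cauchy}). The second one, between the two components of a disconnected
tuboid, holds for the chiral tuboids of anti-de Sitter space in every dimension,
but for the Lorentz tuboids of de Sitter space only in even dimension. In odd
dimension the obstruction lies at the bottom $\nu=0$ of the principal series,
and it is measured exactly by (\ref{angle}) and (\ref{range}). The one-sheeted
hyperboloid in $\R^3$ is the only one on which the projections remain bounded
outside $L^2$.

Our arguments do not use the Fourier--Helgason inversion formulae of \cite{BM},
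and we have not extended these formulae. Nor do the arguments apply to symmetric
spaces of higher rank, for which the corresponding question is raised in
\cite{GKO}.

\end{document}
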